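\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cir}{\circlearrowright}

\title{A short proof of the splitting theorem for ordered hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ordered $r$-graph is split if its vertices can be divided into $r-1$
intervals, each of which meets every edge. F\"uredi, Jiang, Kostochka, Mubayi
and Verstra\"ete proved that every ordered $r$-graph has a split subgraph of
comparable codegree density. We prove this by averaging over a single
partition, with no induction and no dyadic decomposition. The point is that in
a densest subgraph, cut into at most $2r^2$ short intervals, the average edge
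meets more than $r-3/2$ intervals. The resulting constant is optimal up to a
factor $48r$. We also replace the induction behind their exact result for
crossing paths, and their ordered Erd\H{o}s--Ko--Rado theorem, by an explicit
injection.
\end{abstract}

\section{Introduction}

An $r$-uniform hypergraph, or $r$-graph, is \emph{ordered} if its vertices
carry a linear order, and \emph{convex geometric} if they carry a cyclic
order. Erd\H{o}s and Kleitman~\cite{EK} observed that a constant proportion of
the edges of any $r$-graph form an $r$-partite subgraph. This fails when the
parts must be intervals, as the graph with edges $\{1,2\},\{3,4\},\dots$
shows. For ordered graphs, Pach and Tardos~\cite{PT} found a substitute by
repeatedly halving the vertex set. For hypergraphs, F\"uredi, Jiang,
Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV} proved a splitting theorem:
one can obtain $r-1$ interval parts while losing only a constant factor in
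codegree density. They used it to solve extremal problems for crossing paths.

The proof in~\cite{FJKMV} works with weighted convex geometric hypergraphs.
An induction on the number of vertices separates one part, and an induction on
$r$, combined with random sampling, produces the others. The same authors
later found a simpler proof of a more general result~\cite{Part}. It uses
about $\log_2 n$ nested partitions, assigns each edge to the first level at
which it is sufficiently spread out, bounds the number of pieces on each
level, and sums over the levels. Anastos, Jin, Kwan and Sudakov~\cite{AJKS}
gave a quantitative refinement of that result. (We have not examined the proof
of their refinement, so our comparison of methods is
with~\cite{FJKMV,Part}.)

In this paper we show that one partition is enough. If $H$ is at least as
dense as each of its subgraphs, then every set of vertices meets many edges,
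since otherwise its removal would raise the density. Summing this over the
intervals of a partition shows that a quarter of the edges are already spread
out, and the pigeonhole principle finishes the proof. Passing to a densest
subgraph is a standard device, used for instance by Koml\'os and
Szemer\'edi~\cite{KS} to find expanders, and edges are grouped by the
intervals they meet in~\cite{PT,FJKMV,Part}. Our contribution is the count
that joins these two steps.

\section{Results}

\subsection{The splitting theorem}

We identify a hypergraph $H$ with its set of edges. Let $V(H)$ be the union of
the edges, and put $e(H)=|H|$ and $v(H)=|V(H)|$. The \emph{codegree density}
of a nonempty $r$-graph is $d(H)=e(H)/v(H)^{r-1}$. These conventions and the
next definition follow~\cite{FJKMV}.

\begin{definition}
An ordered or convex geometric $r$-graph $G$ is \emph{split} if $V(G)$ can be
partitioned into $r-1$ intervals of $V(G)$, one of which contains two vertices
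of every edge, while each of the others contains one vertex of every edge.
In the convex geometric case the intervals are cyclic.
\end{definition}

\begin{thm}\label{split}
Let $r\ge 2$ and $c_r=r!/(24r^{r+1})$. Every nonempty ordered or convex
geometric $r$-graph $H$ has a split subgraph $G$ with $d(G)\ge c_r\,d(H)$.
\end{thm}

This contains Theorems 2.2 and 4.1 of~\cite{FJKMV}, where $r\ge3$ and the
constant is the smaller number $r^{-5r^2}$. The whole proof is in
Section~\ref{main}. The later sections concern applications.

\subsection{Crossing paths}

Let $\ex_\to(n,F)$ be the largest number of edges in an ordered $r$-graph on
$[n]$ with no copy of $F$, and let $\ex_\cir(n,F)$ be its convex geometric
analogue.

\begin{definition}
The \emph{crossing path} $CP_k^r$ has vertices $v_0,\dots,v_{k+r-2}$ and edges
$\{v_h,\dots,v_{h+r-1}\}$ for $0\le h<k$. Its vertices are ordered, linearly
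or cyclically, by
\[
v_0<v_r<v_{2r}<\cdots<v_1<v_{r+1}<\cdots<v_{r-1}<v_{2r-1}<\cdots .
\]
The \emph{crossing matching} $CM^r$ consists of two edges $\{a_1,\dots,a_r\}$
and $\{b_1,\dots,b_r\}$ with $a_1<b_1<\dots<a_r<b_r$.
\end{definition}

The next statements are Theorem 2.3, Corollary 2.5 and the upper bound in the
first case of Theorem 2.4 of~\cite{FJKMV}; see also~\cite{CJM}.

\begin{thm}\label{paths}
For fixed $k\ge1$ and $r\ge2$, and $n\ge r+k$,
\[
\ex_\to(n,CP_k^r)=
\begin{cases}
\binom nr-\binom{n-k+1}{r}&\text{if }k\le r+1,\\[2pt]
\Theta(n^{r-1}\log n)&\text{if }k\ge r+2.
\end{cases}
\]
\end{thm}

\begin{cor}\label{ekr}
If $n>r\ge2$, then $\ex_\to(n,CM^r)=\ex_\cir(n,CM^r)=\binom nr-\binom{n-r}{r}$.
\end{cor}

\begin{thm}\label{convex}
If $r\ge2$ and $k\le 2r-1$, then $\ex_\cir(n,CP_k^r)\le (k-1)n^{r-1}/c_r$.
\end{thm}

In~\cite{FJKMV,CJM} the exact values come from a recurrence in $n$, $r$ and
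$k$. We obtain them by mapping any $CP_k^r$-free hypergraph injectively into
an extremal one. Corollary~\ref{ekr} is extended to other pairs of disjoint
edges in~\cite{AJKS}.

\section{Proof of Theorem~\ref{split}}\label{main}

A cyclic order can be cut anywhere to give a linear one, so we may suppose
that $H$ is ordered. Replacing $H$ by a subgraph of largest codegree density,
we may also suppose that no subgraph is denser than $H$. Let $n=v(H)$. If
$n<r^2$, then $d(H)\le n/r!<r^2/r!$, and we take $G$ to be a single edge,
which has density $r^{1-r}$. So let $n\ge r^2$.

Put $\ell=\lfloor n/r^2\rfloor$, so that $r^2\le n/\ell\le 2r^2$. Cut $V(H)$
into $t=\lceil n/\ell\rceil$ intervals $I_1,\dots,I_t$ of size at most $\ell$,
and write $|I_j|=p_jn$. Thus $\sum_j p_j=1$ and $p_j\le 1/r^2$.

The edges that avoid $I_j$ cover at most $(1-p_j)n$ vertices. By the choice of
$H$, their number is at most
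\[
d(H)\bigl((1-p_j)n\bigr)^{r-1}=(1-p_j)^{r-1}e(H).
\]
Hence the number $N$ of intervals met by a uniformly random edge satisfies
\begin{equation}\label{average}
\mathbb E N\ \ge\ \sum_{j=1}^t\bigl(1-(1-p_j)^{r-1}\bigr)
\ \ge\ \sum_{j=1}^t\Bigl((r-1)p_j-\binom{r-1}{2}p_j^2\Bigr)
\ >\ r-\frac32,
\end{equation}
where the last step uses $\sum_j p_j^2\le1/r^2$. Since $N\le r$, we also have
$\mathbb E N\le r-2+2\,\mathbb P(N\ge r-1)$. So at least a quarter of the
edges meet $r-1$ or more intervals.

Group these edges by the multiset of intervals in which their $r$ vertices
lie, and let $G$ be the largest group. Then $v(G)\le r\ell$, and $G$ is split:
its parts are the nonempty sets $I_j\cap V(G)$, with the first two merged if
there are $r$ of them. The number of groups is at most
\[
\binom{t+r-1}{r}\le\frac{(n/\ell+r)^r}{r!}
\le\Bigl(1+\frac1r\Bigr)^r\frac{(n/\ell)^r}{r!}\le\frac{3(n/\ell)^r}{r!}.
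\]
Therefore
\[
d(G)\ \ge\ \frac{e(H)}{4}\cdot\frac{r!}{3(n/\ell)^r}\cdot\frac1{(r\ell)^{r-1}}
\ =\ \frac{r!}{12r^{r-1}}\cdot\frac{\ell}{n}\cdot d(H)\ \ge\ c_r\,d(H),
\]
which proves the theorem. \qed

\section{Proof of Theorem~\ref{paths}}

Write edges as increasing tuples $(x_1,\dots,x_r)$. A \emph{$k$-walk} is a
sequence of edges $e_1,\dots,e_k$ in which step $j$, from $e_j$ to $e_{j+1}$,
increases the coordinate whose index is congruent to $j$ modulo $r$ and fixes
the others. A walk is \emph{separated at} $i\in[r-1]$ if all values taken by
its $i$th coordinate are smaller than all values taken by its $(i+1)$st. The
ordered copies of $CP_k^r$ are exactly the $k$-walks separated at every $i$.
Note that
\begin{equation}\label{sep}
\text{if $k\le r+i$, then every $k$-walk is separated at $i$.}
\end{equation}
Indeed, coordinate $i$ can then change only at step $i$, when coordinate $i+1$
still has its initial value.

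Let the \emph{label} of an edge be the largest $j$ such that some $j$-walk
ends in it. This is the device used in Seidenberg's proof~\cite{Sei} of the
Erd\H{o}s--Szekeres theorem. It takes the place of the marking argument
in~\cite[Proposition 5.2]{FJKMV}.

\begin{lem}\label{label}
Two distinct edges with label $j$ cannot differ only in the coordinate whose
index is congruent to $j$ modulo $r$. Consequently, an ordered $r$-graph $G$
with no $k$-walk has at most $(k-1)v(G)^{r-1}$ edges.
\end{lem}

\begin{proof}
Otherwise the edge with the larger coordinate extends a $j$-walk ending in the
other edge, so its label exceeds $j$. Thus each label occurs at most
$v(G)^{r-1}$ times. If there is no $k$-walk, all labels lie in $[k-1]$.
\end{proof}

\subsection{Lower bound for $k\le r+1$}

We use the construction of~\cite{FJKMV} with its indices shifted by one. Put
$x_0=0$, and call an index $i\in[r]$ \emph{tight} for $(x_1,\dots,x_r)$ if
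$x_i=x_{i-1}+1$. Let $T_k$ be the family of $r$-subsets of $[n]$ with a tight
index smaller than $k$. The map $x_i\mapsto x_i-\min\{i,k-1\}$ sends the
remaining $r$-sets bijectively to the $r$-subsets of $[n-k+1]$, so
\[
e(T_k)=\binom nr-\binom{n-k+1}{r}.
\]
For $j\le r+1$,
\begin{equation}\label{tight}
\text{the last edge of a $j$-walk has no tight index smaller than $j$.}
\end{equation}
To see this, let $(x_1,\dots,x_r)$ be the last edge and let $i<j$. Just before
step $i$, coordinate $i-1$ has its final value $x_{i-1}$, so coordinate $i$
lies strictly between $x_{i-1}$ and $x_i$. By~\eqref{tight}, $T_k$ contains no
$k$-walk, and hence no $CP_k^r$. \qed

\subsection{Upper bound for $k\le r+1$}

Let $H$ be a $CP_k^r$-free $r$-graph on $[n]$. By~\eqref{sep} it has no
$k$-walk, so all labels are at most $k-1\le r$. Map an edge with label $j$ as
follows:
\[
(x_1,\dots,x_r)\ \longmapsto\ (x_1,\dots,x_{j-1},\ x_{j-1}+1,\ x_{j+1},\dots,x_r).
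\]
By~\eqref{tight}, the first tight index of the image is $j$. So the image lies
in $T_k$ and determines $j$, and then by Lemma~\ref{label} it determines the
edge. Hence $e(H)\le e(T_k)$. \qed

\medskip

Both arguments are valid for all $n\ge r$, and they give Corollary~\ref{ekr}.
The first and last edges of $CP_{r+1}^r$ form $CM^r$, which yields the upper
bound. The edge $\{b_1,\dots,b_r\}$ of a copy of $CM^r$ has no tight index, so
$T_{r+1}$ yields the lower bound. Finally, two $r$-sets alternate cyclically
if and only if they alternate linearly.

\subsection{Upper bound for $k\ge r+2$}

Let $H$ be a nonempty $CP_k^r$-free $r$-graph on $\{0,\dots,n-1\}$, and let
$G$ be given by Theorem~\ref{split}. Suppose coordinates $i$ and $i+1$ share a
part of $G$. Then every walk in $G$ is separated at all indices other than
$i$.

We deal with $i$ by the halving of Pach and Tardos~\cite{PT}. Write the
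vertices in binary with $L=\lceil\log_2n\rceil$ digits, and color each edge by
the first position at which $x_i$ and $x_{i+1}$ differ. Thus $x_i$ begins with
$u0$ and $x_{i+1}$ begins with $u1$, for a word $u$ whose length is determined
by the color. Each step of a walk fixes $x_i$ or $x_{i+1}$, so $u$ is constant
along a monochromatic walk, and such a walk is separated at $i$. Hence no
color class contains a $k$-walk. Lemma~\ref{label} gives
$c_r\,d(H)\le d(G)\le (k-1)L$, so $e(H)=O(n^{r-1}\log n)$. \qed

\subsection{Lower bound for $k\ge r+2$}

For completeness we recall the argument of~\cite{FJKMV}. Take all $r$-subsets
of $[n]$ in which $x_2-x_1$ is a power of two. Choosing $x_1\le n/4$,
$x_2-x_1\le n/4$ and $x_3,\dots,x_r>n/2$ already gives
$\Omega(n^{r-1}\log n)$ edges. In a copy of $CP_k^r$, the edges $e_2$, $e_3$
and $e_{r+2}$ would begin with $(a,b)$, $(a,b')$ and $(a',b')$, where
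$a<a'<b<b'$. The powers of two $b-a$ and $b'-a'$ would each be smaller than
the power of two $b'-a$, while their sum would be larger. This is
impossible. \qed

\section{Proof of Theorem~\ref{convex}}

Let $H$ be a nonempty $CP_k^r$-free convex geometric $r$-graph, and let $G$ be
given by Theorem~\ref{split}. Cut the cyclic order of $V(G)$ so that the part
containing two vertices of each edge comes last. Every $k$-walk in $G$ is then
separated at $1,\dots,r-2$. Since $k\le2r-1$, it is also separated at $r-1$,
by~\eqref{sep}. So $G$ has no $k$-walk, and Lemma~\ref{label} gives
$c_r\,d(H)\le d(G)\le k-1$. \qed

\section{Concluding remarks}

$\bullet$ The constant in Theorem~\ref{split} cannot exceed
$2\,r!/r^r=48r\,c_r$. If a split $r$-graph $G$ has parts of sizes
$a_1,\dots,a_{r-1}$, with two vertices of each edge in the part of size $a_1$,
then the AM--GM inequality gives
$e(G)\le 2(a_1/2)^2a_2\cdots a_{r-1}\le 2(v(G)/r)^r$. So split subgraphs of
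the complete $r$-graph on $[n]$ have density at most $2n/r^r$, whereas the
complete $r$-graph has density $(1+o(1))n/r!$. In view of~\cite{AJKS}, we make
no claim of novelty for the size of $c_r$.

\medskip

$\bullet$ The weighted form of the theorem~\cite[Theorem 4.3]{FJKMV} has the
same proof and the same constant $c_r$. In Section~\ref{main}, read $e(\cdot)$
as total weight, choose the random edge with probability proportional to its
weight, and let $G$ be the heaviest group, or the heaviest edge when $n<r^2$.

\medskip

$\bullet$ The method also handles other exponents. Fix an integer $s$ with
$2\le s\le r$ and a real $\alpha>s-1$, and pass to a subgraph maximizing
$e(H)/v(H)^\alpha$. Choose $\varepsilon\in(0,1)$ so that
$\mu=\alpha(1-\varepsilon)^{\alpha-1}$ exceeds $s-1$. If $n\ge1/\varepsilon$,
take $\ell=\lfloor\varepsilon n\rfloor$. By the mean value theorem,
\eqref{average} becomes
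\[
\mathbb EN\ge\sum_j\bigl(1-(1-p_j)^\alpha\bigr)\ge\sum_j\mu p_j=\mu .
\]
So a proportion at least $(\mu-s+1)/r$ of the edges meet $s$ or more
intervals, and they fall into boundedly many groups. If $n<1/\varepsilon$,
take a single edge. In both cases we obtain a subgraph $G$ with
$e(G)/v(G)^\alpha=\Omega(e(H)/v(H)^\alpha)$ whose vertex set consists of at
least $s$ intervals, each meeting every edge. This statement was first proved
in~\cite{Part}. The dyadic argument given there also decomposes the whole edge
set, and covers $\alpha=s-1$ at the cost of a factor $\log n$. The averaging
argument does not give these two further conclusions.

\end{document}
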